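\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\zF}{z_{\rm F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Borel sum of the ring diagrams in the free energy of spin-1/2 fermions and the survival of the Stoner phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The particle-particle and particle-hole ring contributions to the free energy of spin $1/2$ fermions with a positive scattering length $a_0$ were recently resummed, with the conclusion that the Stoner transition disappears. We show that this conclusion comes from the branch chosen for an arctangent. We prove that, at every temperature and polarization, the particle-particle series is Borel summable and the particle-hole series converges for $\kF a_0<x_*\approx0.9386$, that is, up to the onset of two-body pair formation. The Borel sum is analytic in this whole interval. It equals the arctangent formula for $\kF a_0\le\pi/4$; beyond that value it contains an additional nonnegative term, associated with a bound state of two holes. At zero temperature we also prove that the particle-particle coefficients are the moments of a positive measure, so that finitely many of them bound the sum from below. With the published coefficients, the unpolarized state then lies above the fully polarized one for $0.86\le\kF a_0<x_*$, and remains so at low temperatures. At zero temperature the same holds from $0.87$ if the longitudinal rings are added, and from $0.92$ if all other fourth order diagrams are added as well.
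\end{abstract}

\section{Introduction}

The question whether a short-range repulsion can polarize a gas of spin $1/2$ fermions goes back to Stoner \cite{Stoner}. At low density the free energy $F$ can be expanded in the gas parameter $x=\kF a_0$, where $\kF$ is the Fermi wave vector and $a_0$ the $s$-wave scattering length \cite{HF}. The first order gives a continuous transition at $x=\pi/2$. The second order \cite{Kanno,DM} gives a first order one at $x=1.054$. The third order was computed for all polarizations $P$ in Refs.~\cite{CWA,PCB}, and the fourth order for $P=0$ in Ref.~\cite{WDS}.

Since these critical values are not small, infinite classes of diagrams have also been summed. Kaiser \cite{Kaiser} expressed the sum of the particle-particle rings (the ladders, including the hole-hole ones) as an integral of an arctangent. From its extension to $P\ne0$, He and Huang \cite{HH,He} obtained a ferromagnetic window $0.79<x<0.96$ around a maximum of the energy at $x=0.88$. Monte Carlo simulations with a nearly zero-range potential place the transition at $x\approx0.86$ \cite{QMC}. Grocholski and Chankowski \cite{GC} extended the arctangent formula to nonzero temperatures $T$ and added the resummed particle-hole rings. Evaluating the result numerically, they found the minimum of $F$ at $P=0$ for all $x$ and $T$, and concluded that the transition disappears in this approximation.

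These resummations take the arctangent on its principal branch. The weak coupling limit fixes that choice only as long as the denominator in its argument does not change sign, and the denominator first vanishes at $x=\pi/4$ \cite{He}. The ferromagnetic window lies entirely above this value. A phase shift without jumps was proposed on physical grounds by He, Liu, Huang and Hu \cite{HLHH}, for the scattering continuum of a theory without particle-hole rings. It is also known that the in-medium scattering amplitude can have, besides the molecular pole, a second pole below the continuum; see Ref.~\cite{ER} for two dimensions and Ref.~\cite{Combescot} for three. To our knowledge it has not been determined which expression is the sum of the series.

Here we determine it. In Section 3 we show that the particle-particle series is Borel summable for all $T$ and $P$ if $x<x_*\approx0.9386$, and we find the term missing from the arctangent formula. In Section 4 we derive a positivity property which turns the known coefficients of the series into lower bounds on its sum. The particle-hole rings are bounded in Section 5. In Section 6 these bounds give, for exactly the diagrams of Ref.~\cite{GC},
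\begin{equation}
F(P=0)>F(P=1)\qquad\text{for}\quad T=0,\quad 0.86\le x<x_* .
\label{main}
\end{equation}
The transition therefore survives. We extend (\ref{main}) to low temperatures and to two larger sets of diagrams. The derivations are analytic; the only numerical inputs are expansion coefficients published in Refs.~\cite{Kaiser,WDS}.

\section{The formalism}

We set $\hbar$, the fermion mass and the Boltzmann constant to one, so that the renormalized contact coupling is $C_0^{\rm R}=4\pi a_0$. We write $\int_{\bf p}=\int d^3{\bf p}/(2\pi)^3$ and
\[
y=2x/\pi,\qquad f=F/E_0,\qquad E_0=V\kF^5/(10\pi^2),
\]
where $E_0$ is the ground state energy of the ideal unpolarized gas. As in Ref.~\cite{GC}, the free energy is approximated by
\begin{equation}
F=F^{(0)}+F^{pp}+F^{ph}.
\label{F}
\end{equation}
The first term is the ideal gas free energy. The ring contributions are built from the free distributions $n_\pm(p)=[1+e^{(p^2/2-\mu_\pm)/T}]^{-1}$, normalized by $\int_{\bf p}n_\pm=(1\pm P)\kF^3/6\pi^2$.

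The particle-particle ring of order $N\ge1$ equals \cite{Kaiser,GC}
\begin{equation}
\frac{F^{(N)pp}}V=\frac{C_0^{\rm R}}N\int_{{\bf k}_1}\!\int_{{\bf k}_2}
n_+(k_1)\,n_-(k_2)\,\frac{\im(L+iL_\delta)^N}{L_\delta},
\label{ringN}
\end{equation}
where $L+iL_\delta$ is the on-shell pair loop given below. The resummed expression used in Ref.~\cite{GC} is
\begin{equation}
\frac{F^{pp}_{\rm arctan}}V=C_0^{\rm R}\int_{{\bf k}_1}\!\int_{{\bf k}_2}
n_+(k_1)\,n_-(k_2)\,\frac1{L_\delta}\arctan\frac{L_\delta}{1-L}.
\label{arctan}
\end{equation}
Throughout, $\arctan$ takes values in $[-\pi/2,\pi/2]$.

Put ${\bf k}_{1,2}={\bf s}\pm{\bf t}$, ${\bf q}=2{\bf s}$ and $\epsilon=t^2$. The Fermi level of the pair is then at $\epsilon=\zF\equiv\mu_++\mu_--s^2$. The loop is the boundary value $L+iL_\delta=a_0\zeta(\epsilon+i0)$ of the function
\begin{equation}
\zeta(z)=\sqrt{-z}+4\pi\int_{\bf p}\frac{n_+(p)+n_-(p)}{({\bf p}-{\bf s})^2-z},
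\label{zeta}
\end{equation}
which is analytic off $[0,\infty)$. Its imaginary part on the cut is
\[
I(\epsilon)=\sqrt\epsilon\,\langle n_+(k_1)+n_-(k_2)-1\rangle ,
\]
the average being over the directions of $\bf t$. The distributions satisfy
\[
n_+n_-=w(\epsilon)\,(n_++n_--1),\qquad w(z)=\big[1-e^{(z-\zF)/T}\big]^{-1},
\]
and $w(\epsilon)=\theta(\zF-\epsilon)$ at $T=0$. It follows that
\begin{equation}
(\zF-\epsilon)\,I(\epsilon)\ge0 ,
\label{sign}
\end{equation}
and that (\ref{ringN}) can be written as
\begin{equation}
\frac{F^{(N)pp}}V=\frac{a_0^N}N\int_{\bf q}\int_0^\infty\frac{d\epsilon}\pi\,
w(\epsilon)\,\im\zeta^N(\epsilon+i0).
\label{ringN2}
\end{equation}
We shall also use the dispersion relation, valid for any $z_0<0$,
\begin{equation}
\zeta(z)=\zeta(z_0)+\int_0^\infty\frac{d\epsilon}\pi\,I(\epsilon)
\left(\frac1{\epsilon-z}-\frac1{\epsilon-z_0}\right).
\label{disp}
\end{equation}

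\section{Resummation of the particle-particle diagrams}

The Borel transform of the series (\ref{ringN2}) is
\begin{equation}
{\cal B}(\tau)=\sum_{N\ge1}\frac{F^{(N)pp}}{Va_0^N}\frac{\tau^{N-1}}{(N-1)!}
=\int_{\bf q}\int_0^\infty\frac{d\epsilon}\pi\,w(\epsilon)\,
\im\frac{e^{\tau\zeta(\epsilon+i0)}-1}\tau ,
\label{borel}
\end{equation}
and its Borel sum is $F^{pp}=V\int_0^\infty d\tau\,e^{-\tau/a_0}{\cal B}(\tau)$. To see where this integral converges we need an upper bound on $\re\zeta$.

Let $z=\kappa^2$ with $\kappa=u+ib$ and $b>0$. The angular integration in (\ref{zeta}) gives
\begin{equation}
\zeta(\kappa^2)=-i\kappa+\frac1{2s}\int_{-s}^sdv\;\frac2\pi\int_0^\infty dp\,
\frac{p^2\,[n_+(p)+n_-(p)]}{p^2-(\kappa+v)^2}.
\label{average}
\end{equation}
Indeed, the angular average of $[({\bf p}-{\bf s})^2-\kappa^2]^{-1}$ and the $v$-average of $[p^2-(\kappa+v)^2]^{-1}$ both equal $(4ps)^{-1}\ln\{[(p+s)^2-\kappa^2]/[(p-s)^2-\kappa^2]\}$. For real $u$ consider
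\[
h(p)=\frac{p^2}{p^2+b^2}-\re\frac{p^2}{p^2-(u+ib)^2}
=\frac{p^2u^2\,(u^2+3b^2-p^2)}{(p^2+b^2)\,|p^2-(u+ib)^2|^2}.
\]
Its integral over $p>0$ vanishes, because $\int_0^\infty dp\,\kappa^2/(p^2-\kappa^2)=i\pi\kappa/2$ has a real part independent of $u$. Also, $h$ changes sign only at $p_0=(u^2+3b^2)^{1/2}$, from positive to negative. For every nonincreasing distribution $n$ we therefore have
\begin{equation}
\int_0^\infty dp\,n(p)h(p)=\int_0^\infty dp\,[n(p)-n(p_0)]\,h(p)\ge0 .
\label{hineq}
\end{equation}
Thus the real part of the $p$-integral in (\ref{average}) is at most the integral of $p^2(n_++n_-)/(p^2+b^2)$. At a fixed total density, and with $0\le n_++n_-\le2$, this is largest when the lowest momenta are filled, $n_++n_-=2\theta(\kF-p)$. Hence, for all $T$, $P$, $s$ and $u$,
\begin{equation}
\re\zeta\big((u+ib)^2\big)\le\bar\zeta(b)\equiv
b+\frac4\pi\Big(\kF-b\arctan\frac{\kF}b\Big).
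\label{parabola}
\end{equation}
The function $\bar\zeta$ decreases from $\bar\zeta(0)=4\kF/\pi$ to a minimum $1/a_*$ at $b_*=\beta\kF$, where
\begin{equation}
\arctan\beta+\frac\beta{1+\beta^2}=\frac\pi4,\qquad
x_*\equiv\kF a_*=\frac\pi4(1+\beta^2).
\label{xstar}
\end{equation}
This gives $\beta\approx0.4416$ and $x_*\approx0.9386$. From now on $z_0=-b_*^2$.

The $p$-integral in (\ref{average}) is bounded, apart from logarithms at the Fermi momenta when $T=0$. Consequently $|\zeta(z)|\le{\rm const}\,(1+|z|^{1/2}+|\ln s|)$. The weight $wI$ has Gaussian decay in $s$ and $t$, and $|\im\zeta^N|\le N|I||\zeta|^{N-1}$ on the cut. So the series (\ref{borel}) converges for small $\tau$. The limit $b\to0$ of (\ref{parabola}) gives $\re\zeta\le4\kF/\pi$ on the cut, so the integral in (\ref{borel}) continues ${\cal B}$ analytically along the positive axis. For $x<\pi/4$ the $\tau$-integral can be performed at once, using
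\begin{equation}
\int_0^\infty d\tau\,e^{-\tau/a_0}\,\frac{e^{\tau\zeta}-1}\tau=-\ln(1-a_0\zeta),
\qquad\re\zeta<1/a_0 ,
\label{frullani}
\end{equation}
and the result is (\ref{arctan}).

For larger $x$ we deform the contour. Let $\Phi=(e^{\tau\zeta}-1)/\tau$, which is real for $z_0\le z<0$. Let $\Gamma$ be the half-parabola $z=(u+ib_*)^2$, $u\ge0$, which starts at $z_0$. The function $w$ decays exponentially with $\re z$ and has poles of residue $-T$ at $\zF+2\pi ilT$. Cauchy's theorem gives
\begin{equation}
\int_{z_0}^\infty\frac{d\epsilon}\pi\,w\,\im\Phi(\epsilon+i0)
=\frac1\pi\im\int_\Gamma dz\,w\,\Phi-T{\sum_l}'\,\Phi(\zF+2\pi ilT).
\label{contour}
\end{equation}
The sum runs over the poles lying between $\Gamma$ and its mirror image. At $T=0$ the curve $\Gamma$ ends at $\re z=\zF$, and the sum becomes the integral $\int d\omega/2\pi$ over the vertical chord $z=\zF+i\omega$.

By (\ref{parabola}), $\re\zeta\le1/a_*$ on $\Gamma$. The same bound holds on the chord. Indeed, by (\ref{disp}) the $\omega$-dependence of $\re\zeta(\zF+i\omega)$ enters through $I(\epsilon)(\epsilon-\zF)/[(\epsilon-\zF)^2+\omega^2]$. By (\ref{sign}) this increases with $|\omega|$, so the maximum is reached on $\Gamma$. Therefore $|\Phi|\le|\zeta|e^{\tau/a_*}$ everywhere on the right-hand side of (\ref{contour}). The remaining integrals converge absolutely; a pole of $w$ crossing $\Gamma$ produces only a logarithm which is integrable in $s$. We obtain
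\[
|{\cal B}(\tau)|\le{\rm const}\cdot e^{\tau/a_*},\qquad\tau>0 .
\]
\emph{Thus the series is Borel summable for $0<x<x_*$ at every $T$ and $P$, and its sum is analytic in $a_0$ on this interval.} By (\ref{frullani}), $F^{pp}/V$ is the $\bf q$-integral of the right-hand side of (\ref{contour}) with $\Phi=-\ln D$, where $D=1-a_0\zeta$.

To compare with (\ref{arctan}) we move the contour back. This requires that $D$ avoid $(-\infty,0]$ for $\im z>0$. If $\zF\le0$, then $I\le0$, and (\ref{disp}) gives $\im D>0$. If $\zF>0$, we write (\ref{disp}) in the form
\begin{equation}
\frac{z-\zF}{z-z_0}\,D(z)=D(z_0)\,\frac{z-\zF}{z-z_0}
-a_0\int_0^\infty\frac{d\epsilon}\pi\,\frac{I(\epsilon)}{\epsilon-z_0}\,
\frac{z-\zF}{\epsilon-z}.
\label{herglotz}
\end{equation}
We have $D(z_0)>0$, and the imaginary part of $(z-\zF)/(\epsilon-z)$ has the sign of $\epsilon-\zF$. By (\ref{sign}), the right-hand side thus has its argument in $(0,\pi)$. So does the factor $(z-\zF)/(z-z_0)$, and hence $|\arg D|<\pi$, as required.

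On the real axis that factor is negative between $z_0$ and $\zF$ and positive beyond $\zF$. The phase $\delta(\epsilon)=-\arg D(\epsilon+i0)$ therefore lies in $[0,\pi]$ for $z_0<\epsilon<\zF$ and in $[-\pi,0]$ for $\epsilon>\zF$. (For $\zF\le0$ the function $D$ increases on $(z_0,0)$, so $\delta=0$ there.) Reading (\ref{contour}) backwards we find
\begin{equation}
\frac{F^{pp}}V=\int_{\bf q}\int_{z_0}^\infty\frac{d\epsilon}\pi\,w(\epsilon)\,\delta(\epsilon),
\qquad w\,\delta\ge0 .
\label{phase}
\end{equation}
The phase $\delta$ differs from $\arctan[L_\delta/(1-L)]$ by $\pi\,{\rm sgn}(\zF-\epsilon)$ wherever $L>1$. Extending $L=a_0\re\zeta$ to $\epsilon<0$, we arrive at
\begin{equation}
F^{pp}=F^{pp}_{\rm arctan}+V\int_{\bf q}\int_{z_0}^\infty d\epsilon\,|w(\epsilon)|\,\theta(L-1).
\label{missing}
\end{equation}
By (\ref{parabola}), $L\le4x/\pi$ in the whole range of integration, so the last term vanishes for $x\le\pi/4$. Formula (\ref{missing}) is therefore the unique analytic continuation of (\ref{arctan}) from weak coupling.

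The new term is large. Take $T=P=0$ and $\kF=1$. The maximum of $\re\zeta$ is at $s=\epsilon=0$, and near this point
\[
\pi\re\zeta\simeq4-\tfrac43s^2-4\epsilon\quad(\epsilon>0),\qquad
\pi\zeta\simeq4-\tfrac43s^2-\pi\sqrt{-\epsilon}\quad(\epsilon<0).
\]
Put $\Delta=4-\pi/x$ and note that $(V/E_0)\int_{\bf q}=40\int s^2ds$. For small $\Delta>0$ we get
\begin{equation}
f^{pp}-f^{pp}_{\rm arctan}\simeq10\int_0^{\sqrt{3\Delta/4}}ds\,s^2\big(\Delta-\tfrac43s^2\big)
=\frac{\sqrt3}2\,\Delta^{5/2}.
\label{fivehalves}
\end{equation}
Hence (\ref{arctan}) has a singularity at $x=\pi/4$ which the sum of the diagrams does not have. Moreover, $|\delta|=|\arg(1/a_0-\zeta)|$ does not decrease with $a_0$, so $F^{pp}$ increases with $a_0$. The energy maximum at $x=0.88$ is also absent from the sum.

The origin of the new term is easiest to see at $T=P=s=0$, where $\zeta(-b^2)=\bar\zeta(b)$. The function $D$ has a zero with $b>b_*$, which is the molecule. It stays outside the contour for all $x<x_*$, as it should in the metastable repulsive gas. At $x=\pi/4$ a second zero, a bound state of two holes, detaches from the threshold, and the phase at the threshold becomes $\pi$. The principal branch, chosen in Ref.~\cite{He} to exclude the molecule, discards the effect of this second state. At $x=x_*$ the two zeros meet and leave the real axis. This is the onset of pair formation \cite{Pekker}, located numerically at $x\approx0.93$ in Ref.~\cite{He}.

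\section{A lower bound on the particle-particle contribution}

In this section $T=0$. Fix $s>0$ with $\zF>0$. The inner integral in (\ref{phase}) equals
\begin{equation}
E(a_0)=\frac1{2\pi i}\oint dz\,\ln[1-a_0\zeta(z)],
\label{circle}
\end{equation}
taken anticlockwise over the circle with diameter $[z_0,\zF]$. We will show that $E$ maps the upper half-plane of $a_0$ into itself.

Replace the measure $I(\epsilon)d\epsilon/\pi$ in (\ref{disp}) by finitely many masses $\sigma_j$ at points $\epsilon_j>0$, keeping $\zeta(z_0)$ fixed. Take $\sigma_j>0$ for $\epsilon_j<\zF$ and $\sigma_j<0$ for $\epsilon_j>\zF$. Since $I(\epsilon)=O(|\epsilon-\zF|)$ near $\zF$, this can be done so that the resulting rational functions $\zeta_n$ converge to $\zeta$ uniformly on the circle. Let $M$ be a common bound for $|\zeta_n|$ there, and let $E_n$ be the corresponding integrals (\ref{circle}).

The argument based on (\ref{herglotz}) applies to $\zeta_n$ unchanged, and (\ref{disp}) gives $\zeta_n(\zF)\le\zeta_n(z_0)$. So $1-a_0\zeta_n$ avoids $(-\infty,0]$ on the whole circle if $-1/M<a_0<a_*$. Hence $E_n$ is analytic and real on this interval.

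For small $a_0$ the zeros of $1-a_0\zeta_n$ are $z_j=\epsilon_j-a_0\sigma_j+O(a_0^2)$, one for each pole. Integrating (\ref{circle}) by parts gives
\begin{equation}
E_n(a_0)=\sum_{\epsilon_j<\zF}(\epsilon_j-z_j).
\label{zeros}
\end{equation}
If $a_0$ is small and $\im a_0>0$, the zeros in this sum are exactly those in the lower half-plane. Now $\zeta_n$ is real on the real axis and at infinity. As long as $\im a_0>0$, no zero can therefore reach the real axis or escape to infinity. The sum over the zeros in the lower half-plane thus continues (\ref{zeros}) analytically to all $\im a_0>0$, and it has $\im E_n>0$.

It follows that $-E_n(1/\alpha)$ maps the upper half-plane of $\alpha$ into itself, vanishes at infinity, and is analytic and real on the real axis outside $[-M,1/a_*]$. By the Herglotz--Nevanlinna theorem \cite{Akhiezer}, such a function is the Cauchy transform of a finite positive measure on that interval:
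\[
E_n(a_0)=\int_{-M}^{1/a_*}\frac{a_0\,d\nu_n(\lambda)}{1-\lambda a_0}.
\]
The moments of $\nu_n$ are the Taylor coefficients of $E_n$, which converge to those of $E$. The measures therefore converge weakly, and $E$ has a representation of the same form. We integrate it over $\bf q$, which is allowed because the measures are positive, and rescale $\lambda$. With $y_*=2x_*/\pi<0.6$ we obtain
\begin{equation}
f^{pp}=\frac59\int_{-\infty}^{1/y_*}\frac{y\,d\nu(\lambda)}{1-\lambda y},
\qquad d\nu\ge0,\quad 0<y<y_* .
\label{moment}
\end{equation}
\emph{At every polarization, the coefficients of the series $f^{pp}\sim\frac59\sum_Nc_Ny^N$ are thus the moments $c_N=\int\lambda^{N-1}d\nu$ of a positive measure.}

Write $\langle\cdot\rangle$ for integration with $\nu$. For any real polynomial $r(\lambda)$, the Cauchy--Schwarz inequality applied to (\ref{moment}) gives
\begin{equation}
f^{pp}\ge\frac59\,\frac{y\,\langle r\rangle^2}{\langle r^2\rangle-y\langle\lambda r^2\rangle}.
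\label{CS}
\end{equation}
This is the standard route to Pad\'e bounds for moment series \cite{BGM}. For $P=0$, Kaiser computed the coefficients in this normalization (Eqs.~(19) and (20) of Ref.~\cite{Kaiser}, where $a=-a_0$):
\begin{equation}
\begin{aligned}
c_1&=1,& c_2&=0.824032,& c_3&=0.878717,& c_4&=0.958529,\\
c_5&=1.14589,& c_6&=1.37081,& c_7&=1.76240,& c_8&=2.19993 .
\end{aligned}
\label{cN}
\end{equation}
Their Hankel determinants $\det(c_{i+j-1})$ of sizes 2, 3 and 4 are $0.1997$, $0.0197$ and $0.0017$, all positive, as (\ref{moment}) demands. Choosing $r=3+2\lambda^2+2\lambda^3$ we find
\begin{align*}
\langle r\rangle&=3+2(c_3+c_4)=6.67449,\\
\langle r^2\rangle&=9+12(c_3+c_4)+4(c_5+2c_6+c_7)=53.6466,\\
\langle\lambda r^2\rangle&=9c_2+12(c_4+c_5)+4(c_6+2c_7+c_8)=61.0515 .
\end{align*}
After rounding downwards, (\ref{CS}) becomes
\begin{equation}
f^{pp}\ge\ell(y)\equiv\frac{0.4613\,y}{1-1.138\,y},\qquad T=P=0,\quad x<x_* .
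\label{ell}
\end{equation}
This can be checked against Section 3. At $x=0.88$ the bound gives $f^{pp}>0.71$, whereas the arctangent formula gives $0.62$ \cite{He}. The leading term (\ref{fivehalves}) predicts a difference of about $0.105$, in agreement with the bound.

\section{The particle-hole diagrams}

Let $\xi_\pm(p)=p^2/2-\mu_\pm$ and $\omega_l=2\pi lT$. The particle-hole rings included in Ref.~\cite{GC} are
\begin{equation}
\frac{F^{ph}}V=-\sum_{N\ge3}\frac TN\sum_l\int_{\bf q}\big[C_0^{\rm R}\chi_{+-}(q,\omega_l)\big]^N,
\label{ph}
\end{equation}
where
\[
\chi_{\sigma\sigma'}(q,\omega)=\int_{\bf p}
\frac{n_{\sigma'}(p)-n_\sigma(|{\bf p}+{\bf q}|)}{\xi_\sigma(|{\bf p}+{\bf q}|)-\xi_{\sigma'}(p)+i\omega}.
\]
The numerator has the sign of the real part of the denominator. Hence $|\chi_{+-}(q,\omega)|\le\chi_{+-}(q,0)$, and for $P=0$ the function $\chi_{+-}$ is real and positive.

Let $\rho(\mu)$ be the density of a one-component ideal gas. Its derivative $\rho'(\mu)=(2\pi^2)^{-1}\int_0^\infty dp\,n(p)$ increases with $\mu$. Filling the lowest momenta shows, as in Section 3, that $\rho'\le(6\pi^2\rho)^{1/3}/2\pi^2$. Writing the difference quotient in $\chi_{+-}(q,0)$ as an integral of a derivative and shifting $\bf p$, we get
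\begin{equation}
\chi_{+-}(q,0)=\int_0^1du\;\rho'\big(u\mu_++(1-u)\mu_--\tfrac12u(1-u)q^2\big).
\label{static}
\end{equation}
This is largest at $q=0$. The concavity of the cube root and the convexity of $\rho$ then give $\chi_{+-}(q,0)\le\kF/2\pi^2$, that is,
\begin{equation}
|C_0^{\rm R}\chi_{+-}|\le y\qquad\text{for all $T$ and $P$}.
\label{chibound}
\end{equation}
In terms of the total density $\rho_{\rm tot}$ we also have $|\chi_{+-}|\le\rho_{\rm tot}/|\omega|$. Using $u(1-u)\ge\frac12\min(u,1-u)$ in (\ref{static}) gives $|\chi_{+-}|\le8\rho_{\rm tot}/q^2$ as well. Together these bounds imply
\begin{equation}
|\chi_{+-}|\le{\rm const}/(1+q^2+|\omega|),
\label{decay}
\end{equation}
uniformly in $T$. By (\ref{chibound}) and (\ref{decay}), the series (\ref{ph}) converges absolutely for $y<1$, which includes the range $x<x_*$. Its sum involves no choice of branch.\footnote{For $P=0$ it agrees with the real frequency formula of Ref.~\cite{GC}, with $K=C_0^{\rm R}\re\chi_{+-}$. The real part of $\chi_{+-}$ is then an average over $v$ of $(2\pi^2)^{-1}\re\int dp\,p^2n/(p^2-v^2)$, so (\ref{hineq}) with $b\to0$ gives $K\le y<1$. The integral printed for $K$ in Ref.~\cite{GC} has the opposite overall sign. Reversing this sign in (\ref{ph}) would make the even terms positive, which would only strengthen (\ref{main}).}

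The rings (\ref{ph}) describe transverse spin fluctuations only. From the fourth order on there are also longitudinal rings, omitted in Ref.~\cite{GC}:
\begin{equation}
\frac{F^{\rm long}}V=-\sum_{m\ge2}\frac T{2m}\sum_l\int_{\bf q}
\big[(C_0^{\rm R})^2\chi_{++}\chi_{--}\big]^m .
\label{long}
\end{equation}
At $P=0$ they repeat the even terms of (\ref{ph}).

For $T=P=0$ write $f^{ph}=-\sum_{N\ge3}d_Nx^N$. All $d_N$ are positive, and (\ref{chibound}) gives
\begin{equation}
d_Nx^N\le d_4\,x^4\,y^{N-4},\qquad N\ge4 .
\label{dN}
\end{equation}
The first two coefficients can be read off from Eqs.~(14) and (16) and Table I of Ref.~\cite{WDS}. For $g$ spin states, the particle-hole rings contribute to the energy per particle, in units of $\kF^2/2$,
\[
(g-1)\big\{0.0573879\,(g-3)\,x^3-0.00864(2)\,[g(g-3)+4]\,x^4+\dots\big\}.
\]
For $g=2$ the fourth order term is shared equally between (\ref{ph}) and (\ref{long}). Multiplying by $5/3$ and allowing for the quoted error, we have
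\begin{equation}
d_3\le0.09565,\qquad d_4\le0.01444 .
\label{d34}
\end{equation}

\section{The Stoner phase transition}

Every diagram contains lines of both spin projections, so all interaction terms vanish at $P=1$. At $T=0$ this gives
\[
f(P=1)=2^{2/3}<1.588 .
\]
We compare this value with $f(P=0)$ in three approximations.

(a) For the diagrams (\ref{F}) of Ref.~\cite{GC}, the bounds (\ref{ell}) and (\ref{dN}) give $f(P=0)\ge1+\ell-R_a$, with
\[
R_a=d_3x^3+\frac{d_4x^4}{1-y}.
\]

(b) If the longitudinal rings are added, $R_a$ is replaced by
\[
R_b=R_a+\frac{d_4x^4}{1-y^2}.
\]

(c) Finally we add all remaining fourth order diagrams, so that $f$ is exact through order $x^4$ and contains the three ring series to all orders. The complete fourth order coefficient at $P=0$ is $-\frac53\cdot0.0425(1)$ (Eq.~(15) of Ref.~\cite{WDS}). The particle-particle ring accounts for $\frac59c_4(2/\pi)^4=0.08747$. The other fourth order diagrams together therefore contribute at least $-0.1585\,x^4$, and $R_a$ is replaced by
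\[
R_c=d_3x^3+0.1585\,x^4+d_4x^4\Big(\frac y{1-y}+\frac{y^2}{1-y^2}\Big).
\]

Inserting (\ref{d34}) we obtain the following bounds.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $x$ & $y$ & $\ell$ & $R$ & $f(P=0)$\\ \hline
(a) & $0.86$ & $0.54749$ & $>0.669$ & $<0.079$ & $>1.590$\\
(b) & $0.87$ & $0.55386$ & $>0.691$ & $<0.094$ & $>1.597$\\
(c) & $0.92$ & $0.58569$ & $>0.810$ & $<0.209$ & $>1.601$
\end{tabular}
\end{center}
Each entry in the last column exceeds $2^{2/3}$. For $0.547\le y\le0.6$ we have $d\ell/dy>3$. In the same range $dR/dy<1.6$ in all three cases, since this derivative is largest for $R_c$ at $y=0.6$. The lower bounds thus increase with $x$. \emph{In each approximation the unpolarized state fails to minimize the energy for all $x$ from the tabulated value up to $x_*$.} Case (a) is the statement (\ref{main}).

The conclusion does not depend on the last digits of the inputs. Errors of $10^{-3}$ in $c_5,\dots,c_8$ would change $\ell$ at the tabulated points by less than $0.002$. One can even do without these four coefficients. The choice $r=1+2\lambda$ in (\ref{CS}) involves only $c_1,\dots,c_4$, which were confirmed independently in Ref.~\cite{WDS}. At $x=0.9$ it gives $f^{pp}>0.713$, while $R_a<0.092$, so that $f(P=0)>1.62$ in case (a).

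In cases (a) and (b) the ordered phase extends to nonzero temperatures. Fix $x$ in the corresponding range and let $T\to0$ at $P=0$. The integrand of (\ref{phase}) is nonnegative and converges almost everywhere to its zero temperature value. By Fatou's lemma, $\liminf F^{pp}(T)\ge F^{pp}(0)$. The contributions (\ref{ph}) and (\ref{long}) converge to their zero temperature values by dominated convergence, using (\ref{chibound}) and (\ref{decay}). The ideal gas terms, at $P=0$ and at $P=1$, are continuous in $T$. The strict inequality $F(P=0)>F(P=1)$ therefore holds on an interval $0\le T<T_0(x)$ with $T_0(x)>0$.

\section{Conclusions}

The particle-particle and particle-hole ring series have an unambiguous sum at every temperature and polarization for $\kF a_0<x_*\approx0.9386$. Above $\kF a_0=\pi/4$ the arctangent formula omits the term (\ref{missing}). This omission produces the zero temperature energy maximum of Refs.~\cite{Kaiser,He} and the disappearance of the Stoner transition reported in Ref.~\cite{GC}. For $\kF a_0\le\pi/4$, where those works find a paramagnetic minimum, the term vanishes. With it included, the same diagrams give a polarized minimum for $0.86\le\kF a_0<x_*$, before two-body pair formation sets in. The transition also survives the inclusion of all fourth order diagrams. Establishing this did not require their dependence on the polarization, whose computation was proposed as the next step in Ref.~\cite{GC}.

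The values $0.86$, $0.87$ and $0.92$ are upper bounds on the critical gas parameter. We have not determined the order of the transition or the size of $T_0(x)$, and we make no statement about $\kF a_0\ge x_*$. The results concern the stated sets of diagrams. The shift of the bound between cases (b) and (c) shows that other diagrams matter, so the closeness of our first bound to the Monte Carlo value \cite{QMC} may be accidental. Whether a real metastable gas orders depends on the diagrams of higher order and on its lifetime, but the resummed particle-hole rings give no reason to exclude it.

\end{document}
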